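\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{physics}
\usepackage{hyperref}

\newcommand{\gq}{g^{(2)}_q}
\newcommand{\gp}{g^{(2)}_p}
\newcommand{\nb}{\bar{n}}

\title{Bandwidth limits on the second order coherence of multimode pulsed light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For light in a single temporal mode, the distribution of photon arrival time differences follows the pulse shape and peaks at zero delay. We determine how much of this survives for an arbitrary quantum state in any number of temporal modes. We bound the error of the single mode formula for all log-concave pulse shapes, and we derive an uncertainty relation for the zero delay coincidence rate that is attained for every photon number distribution. A pulse of duration $\sigma_t$, bandwidth $\sigma_\omega$, mean photon number $\nb$ and pulse-integrated second order coherence $\gq$ can be free of zero delay coincidences if and only if $2\sigma_t\sigma_\omega\geq1+\nb\gq$. Below this threshold we give explicit lower bounds on the bunching that no quantum state can avoid.
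\end{abstract}

Photon antibunching is the tendency of photodetector counts to avoid one another in time \cite{Kimble1977}, the opposite of the bunching found by Hanbury Brown and Twiss \cite{Brown1956}. In a pulse it has to compete with the envelope, which crowds the counts into a short interval whatever the quantum state may be. Both effects appear in the distribution of time differences between pairs of counts. For $N$ pulses in the state $\rho$ and a detector of efficiency $s$, this distribution is,
\begin{equation}
    D(\tau)=Ns^2\int\dd{t}\Tr{\rho\,\hat{a}^\dagger(t)\hat{a}^\dagger(t+\tau)\hat{a}(t+\tau)\hat{a}(t)}
    \label{eq:D}
\end{equation}
where $\hat{a}(t)$ is the envelope of the field operator. The mean number of counts is $I_p=Ns\nb$, where $\nb$ is the mean of the photon number $n$ of a pulse.

For a single temporal mode, van der Veen and James \cite{vanderVeen2025} showed that the envelope decides the shape of $D(\tau)$. They found,
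\begin{equation}
    \frac{ND(\tau)}{I_p^2}=\gq\,\eta(\tau),\qquad
    \gp\equiv\frac{D(0)}{I_p^2}=\gq\,\frac{\eta(0)}{N}
    \label{eq:single}
\end{equation}
where $\gq=\expval{n(n-1)}/\nb^2$, and $\eta(\tau)=\int\dd{t}f(t)f(t+\tau)$ is the autocorrelation of the normalized mean intensity $f(t)=\Tr{\rho\,\hat{a}^\dagger(t)\hat{a}(t)}/\nb$. They concluded that such pulses are inherently bunched, and left multi-temporal mode light for future work.

However, Eq. \ref{eq:single} can fail badly once a second mode is occupied. Chaotic light has $N\gp=2\eta(0)$ for any number of modes, although $\gq$ falls towards $1$. Two photons in separate time bins have $\gp=0$, although $\gq=1/2$. Existing multimode results do not say how large the failure can be. Time-integrated correlations \cite{Christ2011,vanderVeen2026} give the area of $D(\tau)$ but not its shape. Time-resolved correlations have been studied for particular sources, such as downconversion and thermal light \cite{Horoshko2025,Sosnicki2026}. The time-bandwidth product has been related to the modal purity of a single photon \cite{Averchenko2020}. The closest result we know of for arbitrary states is the uncertainty relation of Willemann, Antezza and Feist \cite{Willemann2025}, which constrains the second moment of $D(\tau)$ but not its value at any delay. In this letter, we bound $D(\tau)$ itself for arbitrary states, we find pulses that attain the bound on $\gp$, and we give the exact condition under which pulsed light must be bunched.

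Our method treats the photons of a pulse as a one-dimensional Bose gas, an analogy familiar from nonlinear fibres \cite{Chang2008}. The squared bandwidth acts as the kinetic energy and $D(0)$ as the contact interaction of Lieb and Liniger \cite{Lieb1963}. Energy inequalities for all states of that gas are known \cite{Lundholm2013,Lundholm2014}, but their constants are far from optimal, so they cannot locate a threshold. We derive the inequalities we need directly.

First, consider what the bandwidth says about arrival times. We use the envelope approximation $[\hat{a}(t),\hat{a}^\dagger(t')]=\delta(t-t')$ \cite{Blow1990} and assume that the pulses do not overlap, so that Eq. \ref{eq:D} is the central peak of the measured histogram. If the pulses differ or are correlated, $\rho$ is the average of their reduced density matrices, so no model of pulse to pulse correlations is needed. We measure time and angular frequency from their mean values, and we let $\sigma_t$ and $\sigma_\omega$ be the standard deviations of $f(t)$ and of the mean photon spectrum. We define,
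\begin{equation}
    B\equiv2\sigma_t\sigma_\omega\geq1,\qquad
    g^{(3)}_q\equiv\frac{\expval{n(n-1)(n-2)}}{\nb^3},\qquad
    \Gamma\equiv\frac{\expval{n^3-n}}{3\nb^3}=\frac{g^{(3)}_q}{3}+\frac{\gq}{\nb}.
\end{equation}
Throughout, we assume only that $\sigma_t$, $\sigma_\omega$ and $\expval{n^3}$ are finite and that $\gq>0$.

Coherences between different photon numbers do not affect any of these quantities. We write the $n$-photon block of $\rho$ as $\sum_k\dyad{\psi_{nk}}$, with unnormalized symmetric wave functions $\psi_{nk}(t_1,\ldots,t_n)$, and set $\phi_n=(\sum_k|\psi_{nk}|^2)^{1/2}$. Then $\phi_n^2$ is the probability density for $n$ photons to arrive at $t_1,\ldots,t_n$, and its integral is the photon number distribution $P_n$. For functions $O$ and $n$-component vectors $U,V$ that depend on the arrival times, we write $\expval{O}=\sum_n\int O\phi_n^2\dd[n]{t}$, $(U,V)=\sum_n\int U\cdot V\dd[n]{t}$ and $\|U\|^2=(U,U)$. Eq. \ref{eq:D} becomes,
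\begin{equation}
    \frac{ND(\tau)}{I_p^2}=\frac{G(\tau)}{\nb^2},\qquad
    G(\tau)\equiv\Big\langle\sum_{i\neq j}\delta(t_i-t_j-\tau)\Big\rangle.
    \label{eq:G}
\end{equation}
Integrating over $\tau$ gives $\gq=N\int D(\tau)\dd{\tau}/I_p^2$ for every state, which is the time-integrated result of Ref. \cite{Christ2011}.

The bandwidth is given by $\nb\sigma_\omega^2=\sum_{n,k}\int|\nabla\psi_{nk}|^2\dd[n]{t}$, where $\nabla=(\partial_1,\ldots,\partial_n)$ acts on the arrival times. The Cauchy-Schwarz inequality gives $|\nabla\phi_n|^2\leq\sum_k|\nabla\psi_{nk}|^2$. We can also apply it to the identity,
\begin{equation}
    \nb f'(t)=2\sum_n\sum_i\int\delta(t-t_i)\,\phi_n\partial_i\phi_n\dd[n]{t}.
    \label{eq:fprime}
\end{equation}
These two steps yield the standard inequalities \cite{Hoffmann1977},
\begin{equation}
    \nb\int\big(\partial_t\sqrt{f}\big)^2\dd{t}\;\leq\;K\equiv\|\nabla\phi\|^2\;\leq\;\nb\sigma_\omega^2.
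    \label{eq:K}
\end{equation}
The second is an equality when the $\phi_n$ are themselves the wave functions. Multiplying the field by a deterministic time dependent phase leaves $\phi$ unchanged, so in what follows $\sigma_\omega$ may also be taken after such a chirp has been removed.

All of our bounds come from one integration by parts. For a real vector field $W=(W_1,\ldots,W_n)$,
\begin{equation}
    \expval{\nabla\cdot W}=-2(W\phi,\nabla\phi).
    \label{eq:parts}
\end{equation}
Each $W_i$ that we use grows at most linearly in $t_i$ and is absolutely continuous apart from finitely many jumps, which contribute delta functions to $\nabla\cdot W$. These terms are well-defined because $K<\infty$ makes $\phi_n$ continuous in $t_i$ for almost all values of the other times. There are no terms at infinity because $\sigma_t<\infty$.

Consider now how far $D(\tau)$ can depart from Eq. \ref{eq:single}. The relevant parameter is the part of the bandwidth that the mean pulse shape does not account for,
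\begin{equation}
    \kappa^2\equiv\sigma_\omega^2-\int\big(\partial_t\sqrt{f}\big)^2\dd{t}.
\end{equation}
It involves only first order measurements and vanishes for a single mode once the chirp is removed. The ordinary uncertainty relation for $\sqrt{f}$ gives $\kappa^2\leq(B^2-1)/4\sigma_t^2$.

Let us assume, for this first bound only, that $f>0$ and that $\log f$ is concave. This includes Gaussian, super-Gaussian and $\sech^2$ pulses. Let $\ell=f'/f$ and let $R$ be the vector with components $R_i=\partial_i\phi-\frac12\ell(t_i)\phi$. Expanding the square and using Eqs. \ref{eq:fprime} and \ref{eq:K}, we find $\|R\|^2=K-\frac{\nb}{4}\int\ell^2f\dd{t}\leq\nb\kappa^2$. Eq. \ref{eq:parts} then gives,
\begin{equation}
    \Big|\Big\langle\sum_i\big[\partial_i+\ell(t_i)\big]W_i\Big\rangle\Big|=2|(W\phi,R)|\leq2\kappa\sqrt{\nb\expval{|W|^2}}.
    \label{eq:stein}
\end{equation}

We choose $W$ as in Stein's method for comparing probability distributions \cite{Ley2017}. With $F(t)=\int_{-\infty}^tf(t')\dd{t'}$ and the step function $\theta$, define,
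\begin{equation}
    \chi_{t'}(t)=\frac{f(t')}{f(t)}\big[\theta(t-t')-F(t)\big],\qquad\text{so that}\qquad
    \big[\partial_t+\ell(t)\big]\chi_{t'}(t)=\delta(t-t')-f(t').
\end{equation}
By log-concavity, $[1-F(t)]/f(t)=\int_0^\infty\dd{x}f(t+x)/f(t)$ is nonincreasing, and likewise $F(t)/f(t)$ is nondecreasing. Hence $-F(t')\leq\chi_{t'}(t)\leq1-F(t')$. Next, let $f_\tau(t)=\frac12[f(t+\tau)+f(t-\tau)]$ and $z(t)=\int\dd{t'}f_\tau(t')\chi_{t'}(t)$, so that $(\partial_t+\ell)z=f_\tau(t)-\eta(\tau)$. The difference of two independent times drawn from $f$ is symmetrically distributed, which gives $\int f_\tau F\dd{t}=1/2$ and therefore $|z|\leq1/2$. We take,
\begin{equation}
    W_i=\sum_{j\neq i}\Big[\tfrac12\chi_{t_j+\tau}(t_i)+\tfrac12\chi_{t_j-\tau}(t_i)+z(t_i)\Big],\qquad|W_i|\leq\tfrac32(n-1).
\end{equation}

On the left of Eq. \ref{eq:stein}, the terms $f_\tau(t_i)-f_\tau(t_j)$ cancel in the sum over $i\neq j$ and leave $|G(\tau)-\expval{n(n-1)}\eta(\tau)|$. On the right, $\expval{|W|^2}\leq\frac94\expval{n(n-1)^2}$. We thus find that for any state with a log-concave mean intensity, and at every delay,
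\begin{equation}
    \left|\frac{ND(\tau)}{I_p^2}-\gq\,\eta(\tau)\right|\leq3\kappa\sqrt{g^{(3)}_q+\gq/\nb}\,.
    \label{eq:stability}
\end{equation}

Eq. \ref{eq:single} is recovered at $\kappa=0$, and the single mode assumption has been replaced by a measurable error bar. We do not claim that the constant $3$ is optimal, but the power of $\kappa$ is. The two-photon wave function proportional to $(1+2\epsilon t_1t_2)e^{-(t_1^2+t_2^2)/2}$ has $f\propto(1+2\epsilon^2t^2)e^{-t^2}$, which is log-concave for small $\epsilon$. It has $\kappa=O(\epsilon)$, and $G(0)$ changes at first order in $\epsilon$ while $\eta(0)$ changes only at second order. Some condition on the shape is also needed, since two photons in real, nonnegative modes that do not overlap have $\kappa=0$ and $\gp=0$.

At zero delay we can obtain a sharp result for every pulse shape. Consider the vector fields $X_i=t_i$ and $Y_i=\sum_{j\neq i}\operatorname{sgn}(t_i-t_j)$. The $k$th photon to arrive has $Y_i=2k-n-1$, so $|Y|^2=(n^3-n)/3$, and we also have $X\cdot Y=\sum_{i<j}|t_i-t_j|$. Therefore,
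\begin{equation}
    S\equiv\expval{|X|^2}=\nb\sigma_t^2,\qquad
    A\equiv\expval{X\cdot Y}=\tfrac12\nb^2\gq\bar{\tau},\qquad
    Q\equiv\expval{|Y|^2}=\nb^3\Gamma
    \label{eq:SAQ}
\end{equation}
where $\bar{\tau}=\int|\tau|D(\tau)\dd{\tau}/\int D(\tau)\dd{\tau}$ is the mean absolute time difference. Since $\nabla\cdot X=n$ and $\nabla\cdot Y=2\sum_{i\neq j}\delta(t_i-t_j)$, Eq. \ref{eq:parts} gives $(X\phi,-\nabla\phi)=\nb/2$ and $(Y\phi,-\nabla\phi)=G(0)$. The Cauchy-Schwarz inequality for the parts of $-\nabla\phi$ and $Y\phi$ orthogonal to $X\phi$ then reads,
\begin{equation}
    \left(G(0)-\frac{\nb A}{2S}\right)^2\leq\left(K-\frac{\nb^2}{4S}\right)\left(Q-\frac{A^2}{S}\right).
\end{equation}
With Eqs. \ref{eq:K} and \ref{eq:SAQ}, this is an uncertainty relation for photon bunching that holds for every state,
\begin{equation}
    \left(N\gp-\frac{\gq\bar{\tau}}{4\sigma_t^2}\right)^2\leq\frac{B^2-1}{4\sigma_t^2}\left[\Gamma-\left(\frac{\gq\bar{\tau}}{2\sigma_t}\right)^2\right].
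    \label{eq:sharp}
\end{equation}

A single Gaussian mode has $B=1$ and $\bar{\tau}=2\sigma_t/\sqrt{\pi}$, so Eq. \ref{eq:sharp} gives $N\gp=\gq/(2\sqrt{\pi}\sigma_t)$, in agreement with Eq. \ref{eq:single}. Away from the transform limit, the bound can remain narrow. For example, consider bright multimode pulses with $\gq=g^{(3)}_q=1$ and the same $\bar{\tau}$. The fractional change in $\gp$ is at most $\sqrt{(\pi/3-1)(B^2-1)}$, which is about $10\%$ at $B=1.1$. If $\bar{\tau}$ is not known, the inequality $G(0)^2\leq KQ$ still gives the ceiling $N\gp\leq\sigma_\omega\sqrt{\Gamma}$.

To see that Eq. \ref{eq:sharp} is attained, take any $P_n$ and the wave functions,
\begin{equation}
    \phi_n=C_n\exp\Big(-\frac12\sum_it_i^2-\beta\sum_{i<j}|t_i-t_j|\Big)
\end{equation}
with $C_n$ fixed by $\int\phi_n^2\dd[n]{t}=P_n$. For fixed $n$, these are the ground states found by Beau et al. \cite{Beau2020} for trapped bosons with contact and long-range interactions. They satisfy $-\nabla\phi=(X+\beta Y)\phi$, so the two orthogonal parts above are proportional. Eq. \ref{eq:sharp} is then an equality, and the quantity squared on its left has the sign of $\beta$.

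These states have $B^2-1=4\beta^2(QS-A^2)/\nb^2$. Because $\sum_iY_i=0$ and the centre of mass is Gaussian,
\begin{equation}
    S-\frac{A^2}{Q}=\min_c\expval{|X-cY|^2}\geq\sum_{n\geq1}\int\frac1n\Big(\sum_it_i\Big)^2\phi_n^2\dd[n]{t}=\frac{1-P_0}{2}
\end{equation}
so $B\to\infty$ as $\beta\to\pm\infty$. The averages conditioned on $n$ photons obey $S_n+\beta A_n=n/2$ and $A_n^2\leq S_nQ_n$, which imply $S_n\leq n+\beta^2Q_n$. The sums over $n$ thus converge uniformly for bounded $\beta$, and $B$ is continuous in $\beta$ with $B=1$ at $\beta=0$. Rescaling time sets $\sigma_t$. Hence both the upper and the lower limit in Eq. \ref{eq:sharp} are reached for every $P_n$, every $\sigma_t$ and every $B\geq1$.

We can now ask when the bunching can be removed altogether. A repulsive contact interaction resembles hard rods of negative length, a comparison that gives a lower bound on the energy of the uniform Bose gas \cite{Lieb1963,Agerskov2022}. To use this idea for a pulse, we insert an extra time $a>0$ between consecutive photons and then apply Calogero's solution for trapped particles \cite{Calogero1971} to the stretched times. For $\alpha>0$, let,
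\begin{equation}
    y=X+\frac{a}{2}Y,\qquad Z_i=\sum_{j\neq i}\frac{1}{y_i-y_j},\qquad W=Z-\alpha y.
\end{equation}
The $y_i$ have the same order as the $t_i$ and are at least $a$ apart, so $Z$ is bounded for each $n$.

Away from coincidences $Y$ is constant, so $\nabla\cdot y=n$ and $\nabla\cdot Z=-\sum_{i\neq j}(y_i-y_j)^{-2}$. This equals $-|Z|^2$, because the cross terms $1/[(y_i-y_j)(y_i-y_k)]$ in $|Z|^2$ sum to zero over the cyclic permutations of $i,j,k$. Since $y\cdot Z=n(n-1)/2$, we have $\nabla\cdot W+|W|^2=\alpha^2|y|^2-\alpha n^2$ away from coincidences.

When $t_i$ increases through $t_j$, the two photons exchange their stretched times, which we call $y_-$ and $y_+=y_-+a$. The component $W_i$ jumps by,
\begin{equation}
    J_{ij}=\frac{2}{a}-\alpha a-\sum_{k\neq i,j}\frac{a}{(y_+-y_k)(y_--y_k)}\leq\frac{2}{a}
    \label{eq:jump}
\end{equation}
where the inequality holds because no $y_k$ lies between $y_-$ and $y_+$. Applying Eq. \ref{eq:parts} for each $n$ and summing yields,
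\begin{equation}
    0\leq\|\nabla\phi-W\phi\|^2=K+\alpha^2\expval{|y|^2}-\alpha\expval{n^2}+\Big\langle\sum_{i\neq j}J_{ij}\,\delta(t_i-t_j)\Big\rangle.
    \label{eq:square}
\end{equation}
The last term is at most $2G(0)/a$, and $\expval{|y|^2}=S+aA+a^2Q/4\leq(\sqrt{S}+a\sqrt{Q}/2)^2$. Minimizing over $\alpha$, we obtain,
\begin{equation}
    4\left(K+\frac{2G(0)}{a}\right)\left(\sqrt{S}+\frac{a}{2}\sqrt{Q}\right)^2\geq\expval{n^2}^2.
\end{equation}

We define $b\equiv\nb B/\expval{n^2}=B/(1+\nb\gq)$, so that $4KS\leq b^2\expval{n^2}^2$. Writing $a=2x\sqrt{S/Q}$, we have for every $x>0$,
\begin{equation}
    G(0)\geq\frac{\expval{n^2}^2}{4\sqrt{QS}}\,x\left[\frac{1}{(1+x)^2}-b^2\right].
\end{equation}
When $b<1$ we can choose $x=(1-b)/(1+b)$. We thus find that every state with $B<1+\nb\gq$, whatever its pulse shape and number of modes, has,
\begin{equation}
    N\gp\geq\frac{1}{16\,\sigma_t\sqrt{\Gamma}}\,\frac{1+3b}{1+b}\left(\gq-\frac{B-1}{\nb}\right)^2>0.
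    \label{eq:floor}
\end{equation}

Conversely, take any $P_n$ and the wave functions of impenetrable bosons in a harmonic trap \cite{Girardeau1960,Girardeau2001},
\begin{equation}
    \phi_n=C_n\prod_{i<j}|t_i-t_j|\,\exp\Big(-\frac12\sum_it_i^2\Big).
    \label{eq:TG}
\end{equation}
These vanish at coincidences, so $\gp=0$. Each is the modulus of the Slater determinant of the first $n$ Hermite-Gauss modes. The $k$th mode, counted from zero, has mean square time and frequency $k+1/2$, so $K=S=\expval{n^2}/2$ and $b=1$. Giving the whole pulse a random delay increases $\sigma_t$ by any amount we like without changing $\sigma_\omega$ or $D(\tau)$. Therefore, for any photon number distribution, a pulse with $\gp=0$ exists if and only if,
\begin{equation}
    2\sigma_t\sigma_\omega\geq1+\nb\,\gq.
    \label{eq:threshold}
\end{equation}

This threshold, together with the limits on $\gp$ in Eqs. \ref{eq:sharp} and \ref{eq:floor}, is our main result. It lies at $B=n$ for exactly $n$ photons, at $B=1+\nb$ for Poissonian statistics and at $B=1+2\nb$ for Bose-Einstein statistics. For fixed $n$ and $\gp$ exactly zero, it is the optical form of the known ground state energy of Ref. \cite{Girardeau2001}. Eq. \ref{eq:floor} covers fluctuating photon numbers and says how much bunching is forced when the bandwidth falls short.

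Moreover, Eq. \ref{eq:floor} is close to optimal near the threshold. Consider exactly $n\geq2$ photons with $\phi\propto\prod_{i<j}|y_i-y_j|\,e^{-|y|^2/2}$. This tends to Eq. \ref{eq:TG} as $a\to0$, with $b\to1$. It satisfies $\nabla\phi=W\phi$ for $\alpha=1$, so the right side of Eq. \ref{eq:square} is zero. At $t_i=t_j$, the density $\phi^2$ contains the factor $a^2\prod_{k\neq i,j}(y_+-y_k)^2(y_--y_k)^2$, which cancels the denominators in Eq. \ref{eq:jump}. The last term of Eq. \ref{eq:square} is therefore $2G(0)/a-O(a^3)$. For small $a$ the term $a^2Q/4$ in $\expval{|y|^2}$ outweighs this remainder, so,
\begin{equation}
    n^2(1-b)=n^2-2\sqrt{KS}\geq n^2-K-S\geq aA+\frac{2G(0)}{a}\geq\sqrt{8AG(0)}.
\end{equation}

These states thus have $G(0)\leq n^4(1-b)^2/8A$, while Eq. \ref{eq:floor} requires $G(0)\geq n^4(1-b)^2/(8\sqrt{QS})$ to leading order in $1-b$. The quadratic onset is exact, and its coefficient is within a factor $\sqrt{QS}/A$ of the best possible, with this factor evaluated in the state of Eq. \ref{eq:TG}. For two photons it is $\sqrt{\pi/2}\approx1.25$. For large $n$ the arrival times follow the semicircle law of Gaussian random matrices \cite{Mehta2004}, for which $\bar{\tau}=512\sigma_t/(45\pi^2)$, and the factor tends to $45\pi^2/(256\sqrt{3})<1.002$.

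Far below the threshold, where $\nb\gg B$, we can do better by working within short time bins, as is usual for Bose gases \cite{Lieb2004}. Let $u(t)\geq0$ be any square integrable function with a finite maximum $u_{\max}$. We divide the time axis into bins of width $w$ and assign to each bin the number $\nu=\nb\int_{\text{bin}}u\dd{t}$. Suppose photon $i$ lies in the bin $[c,c+w)$, which holds $m$ photons, and that $k_i$ of them arrive before it. We set $W_i=0$ if $m=1$, and otherwise,
\begin{equation}
    W_i=\lambda\left[k_i-(m-1)\frac{t_i-c}{w}\right],\qquad\lambda=\min\left\{1,\frac{2\nu}{m-1}\right\}.
\end{equation}

As a function of $t_i$, this vanishes at the bin edges and jumps by $\lambda\leq1$ at each coincidence. We also have $\lambda m(m-1)=\min\{m(m-1),2\nu m\}\geq(2\nu-1)m-\nu^2$, where the first case is $(m-\nu)^2\geq0$. Hence,
\begin{equation}
    \expval{\nabla\cdot W}\leq G(0)-\frac1w\sum_{\text{bins}}\left[(2\nu-1)\expval{m}-\nu^2\right].
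\end{equation}
Since $|W_i|\leq2\nu\leq2\nb wu_{\max}$, Eqs. \ref{eq:K} and \ref{eq:parts} give $\expval{\nabla\cdot W}\geq-4\nb^2w\sigma_\omega u_{\max}$. Let $\bar{f}$ be the average of $f$ over each bin. Using $\sum_{\text{bins}}\nu^2\leq\nb^2w\int u^2\dd{t}$, we find,
\begin{equation}
    N\gp\geq\int\big(2u\bar{f}-u^2\big)\dd{t}-\frac{1}{\nb w}-4w\sigma_\omega u_{\max}.
\end{equation}
The Poincar\'e inequality on each bin and Eq. \ref{eq:K} give $\int|f-\bar{f}|\dd{t}\leq\frac{w}{2}\int|f'|\dd{t}\leq w\sigma_\omega$. The positive part of $f-\bar{f}$ accounts for half of this integral, so replacing $\bar{f}$ by $f$ costs at most $w\sigma_\omega u_{\max}$. Optimizing $w$ then yields,
\begin{equation}
    N\gp\geq\int\big(2uf-u^2\big)\dd{t}-\sqrt{20\,\sigma_\omega u_{\max}/\nb}\,.
\end{equation}

One choice is $u=f$. Another is the positive part of $3(1-t^2/5\sigma_t^2)/(4\sqrt{5}\sigma_t)$, the parabola that minimizes $\int f^2\dd{t}$ at fixed variance \cite{Hodges1956}, for which $\int uf\dd{t}\geq\int u^2\dd{t}=3/(5\sqrt{5}\sigma_t)$. These choices give, for every state and every pulse shape,
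\begin{equation}
    N\gp\geq\eta(0)-\sqrt{\frac{20\,\sigma_\omega f_{\max}}{\nb}},\qquad
    \sigma_tN\gp\geq\frac{3}{5\sqrt{5}}-2\sqrt{\frac{B}{\nb}}\,.
    \label{eq:bright}
\end{equation}
Coherent light has $N\gp=\eta(0)$, and its profile can be taken arbitrarily close to the parabola, so neither leading term can be increased. At fixed shape and bandwidth, any nonclassical suppression of $\gp$ below the coherent value disappears as the pulse becomes bright.

Unlike Eq. \ref{eq:bright}, Eq. \ref{eq:floor} involves the third moment of the photon number, and some such dependence is unavoidable. Consider a source that emits $n$ photons in a Gaussian mode of duration $n^{1/4}\sigma$ with probability $n^{-2}$, and otherwise one photon in a Gaussian mode of duration $\sigma$. As $n\to\infty$ we have $\sigma_t\to\sigma$, while $\nb$, $\gq$ and $B$ all tend to $1$. The light stays well below the threshold, yet $N\gp\to0$ because its photon pairs come from rare, long pulses.

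Apart from $\nb$, the quantities in our bounds are unchanged by frequency independent loss. The bounds therefore hold both with the photon number at the source and with the detected number $I_p/N$, which requires no calibration. Eq. \ref{eq:threshold} can also be read as a constraint on the source. Light with $\gp=0$, such as the fluorescence of one two-level emitter, must have $\gq\leq(B-1)/\nb$, so its duration and spectrum limit its multiphoton content. Equivalently, the total efficiency with which it is detected must satisfy $s\geq\gq I_p/[N(B-1)]$.

There are limits to these results. They require a finite spectral variance, which excludes exactly Lorentzian tails. Eq. \ref{eq:stability} is uniform in $\tau$ and survives convolution of $D$ and $\eta$ with any normalized timing response. The other bounds concern the resolved value $D(0)$, which for ultrafast pulses calls for a technique such as temporal imaging \cite{Sosnicki2026}. Finally, between the regimes $b\to1$ and $B/\nb\to0$ we have lower bounds on $\gp$ but not its exact minimum, which is set by the ground state of the trapped Lieb-Liniger gas.

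The bunching of pulsed light thus does not depend on the light being in a single temporal mode. For the usual pulse shapes, the single mode formula for $D(\tau)$ holds up to an error set by the excess bandwidth $\kappa$. For any pulse shape, photons can avoid one another only by using additional bandwidth, and they can do so completely only when the time-bandwidth product reaches $1+\nb\gq$.

\end{document}
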